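\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\para}{\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cM}{\mathscr M}
\newcommand{\cC}{\mathscr C}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ev}{\mathrm{ev}}
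\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}

\begin{document}
\title{Tamagawa numbers of de Rham representations and tame base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of jumps and zeta functions of N\'eron models to lattices in arbitrary de Rham representations of a $p$-adic field. We prove that the Bloch--Kato Tamagawa numbers of almost all tame twists of such a lattice are computed by a single step function with rational jumps. As a result, the Tamagawa exponent over the tame extension of degree $d$ is a rational multiple of $d$ plus a periodic function, and the associated zeta function is rational. There is no condition on $p$, on the Hodge--Tate weights or on the wild ramification. The proof combines Tate--Sen theory with a counting theorem for systems of Frobenius equations.
\end{abstract}
\maketitle

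\section{Introduction}

\subsection{Motivation and background}
Let $K$ be a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $k$ of order $q$. Let $\N'$ be the set of positive integers prime to $p$, and put $K(d)=K(\pi^{1/d})$ for $d\in\N'$.

The N\'eron model of an abelian $K$-variety $A$ changes when $K$ is replaced by $K(d)$. Its Lie algebra grows by a length $\ord_A(d)$, and it acquires a new component group $\Phi(A(d))$. Edixhoven \cite{Ed} showed that $\ord_A$ is governed by finitely many real numbers, the \emph{jumps} of $A$, and asked whether they are rational. Halle and Nicaise collected these data in a motivic zeta function. They proved that it is rational, with a unique pole, for tamely ramified abelian varieties \cite{HN11} and for Jacobians of curves of index one \cite{HN}, and they predicted the same for every $A$. Overkamp and Vanni \cite{OV} recently proved rationality of the jumps and of the zeta function for unirational groups and for abelian varieties with potentially totally multiplicative reduction. All of these proofs work with geometric models.

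The question makes sense in far greater generality. The product of $q^{\ord_A(d)}$ and the $p$-part of $|\Phi(A(d))(k)|$ is the \emph{Tamagawa number} of the Tate module $T_pA$ over $K(d)$, measured against the Lie algebra of the N\'eron model over $K$. Bloch and Kato \cite{BK} and Fontaine and Perrin-Riou \cite{FPR} attach a Tamagawa number to every lattice $T$ in a de Rham representation. It is the local factor at $p$ in the conjectural formula for special values of motivic $L$-functions.

When the Hodge--Tate weights leave $\{0,1\}$, there is no N\'eron model to compute it with. The classical results concern crystalline representations of unramified fields and their twists along the cyclotomic tower \cite{BK,PR,BB}. They do not apply to the fields $K(d)$, whose ramification index is unbounded and which are almost never abelian over $K$.

\subsection{Aim}\label{ss-aim}
We show that the regularity found by Halle and Nicaise holds for every de Rham representation.

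Let $T$ be a Galois-stable lattice in a de Rham representation $V$ of $K$. Fix an $\mathcal O_K$-lattice $M$ in the tangent space $\g=D_{\dR}(V)/\mathrm{Fil}^0$. Let $p^{\tau(d)}$ be the Tamagawa number of $T$ over $K(d)$ with respect to $M\otimes\mathcal O_{K(d)}$.

By an \emph{orbit} we mean an orbit $o$ of multiplication by $p$ on $\Zp/\Z$. Orbits correspond to $\Q_p$-conjugacy classes of characters of tame inertia. Each orbit defines a twist $T_o$ of $T$, with a Tamagawa number $p^{\tau(o)}$, and $\tau(d)$ is the sum of the $\tau(o)$ over the orbits in $\frac1d\Z/\Z$; see \eqref{p-twists}.

\begin{theorem}\label{thm-jumps}
There is a function $\nu:\R/\Z\to\Z$, locally constant outside a finite set of rational points, such that
$$\tau(o)=\sum_{\gamma\in o}\nu(\gamma)$$
for all but finitely many orbits $o$.
\end{theorem}

The discontinuities of $\nu$ play the role of Edixhoven's jumps. The rational number $c(T,M)=\int_0^1\nu$ plays the role of the tame base change conductor.

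\begin{theorem}\label{thm-zeta}
There is a positive multiple $e$ of $p$ such that
$$\tau(d+e)=\tau(d)+e\cdot c(T,M)\qquad\text{for all }d\in\N'.$$
Hence $Z_T(X)=\sum_{d\in\N'}p^{\tau(d)}X^d$ is a rational function with denominator $1-p^{e\,c(T,M)}X^e$. The only real pole of $Z_T(p^{-s})$ is $s=c(T,M)$, and it is simple.
\end{theorem}

The same law governs the relative position of the local Selmer conditions of two congruent representations.

\begin{cor}\label{cor-cong}
Let $T_1$ and $T_2$ be stable lattices in de Rham representations, with equivariant surjections onto the same finite Galois module $F$. Let $S_i(d)$ be the image of $H^1_f(K(d),T_i)$ in $H^1(K(d),F)$. Then the length of
$$(S_1(d)+S_2(d))/(S_1(d)\cap S_2(d))$$
is a rational multiple of $d$ plus a periodic function of $d\in\N'$.
\end{cor}

These results are numerical and require a finite residue field. We do not obtain a statement in the Grothendieck ring of varieties, nor an interpretation of the pole in terms of monodromy.

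\subsection{A guiding principle}
Consider finitely many additive equations in power series, built from shifts and from the substitution $u\mapsto u^p$. They link terms with exponents in $\gamma+\Z$ to terms with exponents in $p\gamma+\Z$, and so on. If $\gamma$ is allowed to be real, then increasing $\gamma$ carries solutions to solutions. The space of solvable initial conditions therefore jumps only finitely often. The irrational jumps form a set stable under multiplication by $p$, so there are none. This last step is the argument of Blickle, Musta\c t\u a and Smith for $F$-thresholds \cite{BMS}.

The Bloch--Kato lattice is not cut out by such a finite system, because its denominators are unbounded in $d$. This already happens for $\Z_p(1)$, where the lattice contains $\sum_n\pi^{p^n\gamma}/p^n$. We prove that all unbounded denominators come from series of this type, analogous to Cartier's $p$-typical curves. We then show that the integrality of such a series depends only on its derivative, which is bounded.

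\subsection{Overview and notation}
Section \ref{s-prelim} contains preliminaries. Section \ref{s-count} proves the counting theorem. Section \ref{s-exp} describes the exponential map in characteristic $p$, and Section \ref{s-curves} controls its denominators. The main results are deduced in Section \ref{s-main}. Section \ref{s-open} lists some open problems.

\para We write $G\supset I\supset P$ for the absolute Galois group of $K$ and its inertia and wild inertia subgroups. We write $C$ for the completion of $\overline K$ and $C^\flat$ for its tilt. The valuation $v$ on both is normalized by $v(\pi)=1$. We put $\breve K_0=W(\overline k)[1/p]$.

We fix compatible roots $\pi^\gamma$ for $\gamma\in\Zp$ and set $\chi_\gamma(\sigma)=\sigma(\pi^\gamma)/\pi^\gamma\in\breve K_0$ for $\sigma\in G$. Elements of an orbit are represented in $[0,1)$. The symbol $[\Lambda:\Lambda']$ denotes the generalized index of two lattices.

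\begin{definition}
A function $F$ on the set of orbits is a \emph{Stickelberger function} if $F(o)=\sum_{\gamma\in o}\nu(\gamma)$ for almost all $o$, with $\nu$ as in Theorem \ref{thm-jumps}.
\end{definition}
\noindent These functions form a group. The name refers to Stickelberger's formula for the valuation of a Gauss sum.

\section{Preliminaries}\label{s-prelim}

\subsection{Tamagawa numbers and tame twists}
\para The exact sequence
$$0\to H^0(K,V)\to D_{\cris}(V)\to D_{\cris}(V)\oplus\g\to H^1_f(K,V)\to0$$
identifies $\det H^0(K,V)\otimes\det^{-1}H^1_f(K,V)$ with $\det^{-1}_{\Q_p}\g$. Following \cite[I.4]{FPR}, we define $\Tam(T,M)$ to be the power of $p$ such that
$$\det H^0(K,T)\otimes{\det}^{-1}H^1_f(K,T)=\Tam(T,M)\cdot{\det}^{-1}_{\Z_p}M.$$
It is multiplicative in direct sums and invariant under induction. If $D_{\cris}(V)=0$ and $H^0(K,V/T)=0$, then $\exp:\g\to H^1_f(K,V)$ is bijective and
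$$\Tam(T,M)=[\exp^{-1}H^1_f(K,T):M].$$

\para\label{p-twists} The group $\mu_d$ acts on the $\Z_p$-valued functions on the set of $d$-th roots of $\pi$. Its isotypic components over $\Z_p$ are $G$-stable, so that
$$\mathrm{Ind}_{K(d)}^K\,T=\bigoplus_{o\subset\frac1d\Z/\Z}T_o .$$
We label the summands so that $V_o=T_o[1/p]$ has tangent space $\g_o=\bigoplus_{\gamma\in o}\pi^\gamma\g$. They do not depend on $d$. Put $M_o=\bigoplus_{\gamma\in o}\pi^\gamma M$ and $p^{\tau(o)}=\Tam(T_o,M_o)$. Then
\begin{equation}\label{eq-sum}
\tau(d)=\sum_{o\subset\frac1d\Z/\Z}\tau(o).
\end{equation}

\subsection{An auxiliary tower}
Fix a totally ramified $\Z_p$-extension $K_\infty$ of $K$. Put $H=\mathrm{Gal}(\overline K/K_\infty)$ and $H_d=H\cap G_{K(d)}$. By the theory of the field of norms \cite{Wi}, the tilt of $\widehat K_\infty$ is the completed perfection of a field $k((u))$ with absolute Galois group $H$.

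We choose $u$ and its roots so that $(u^\gamma)^\sharp/\pi^\gamma$ is a $1$-unit for every $\gamma\in\Zp$. Then $H_d$ is the absolute Galois group of $k((u^{1/d}))$. For $\sigma\in G$, the element $\kappa_\sigma=\sigma(u)/u$ is a $1$-unit, and $\sigma[u^\gamma]=\chi_\gamma(\sigma)[\kappa_\sigma]^\gamma[u^\gamma]$.

Set $\rho=\pi/[u]\in(B_{\dR}^+)^H$. The function $\gamma\mapsto\rho^\gamma=\pi^\gamma/[u^\gamma]$ extends continuously to $\Z_p$, by the binomial series.

\subsection{Period rings}
\para We refer to \cite{FF} for the facts in this subsection. Put $\mathbf A=W(\mathcal O_{C^\flat})$. Let $\xi=p-[p^\flat]$, and let $t$ be Fontaine's cyclotomic period. For $r>0$ there is a multiplicative valuation
$$v_r\Big(\sum p^n[x_n]\Big)=\inf_n\big(v(p^n)+r\,v(x_n)\big),$$
and $v_r\circ\varphi=v_{pr}$. For each $r$, the elements $[u^\eta]$ with $\eta\in\Q$ are orthogonal over $\breve K_0$.

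Let $B$ be the completion of $\mathbf A[1/p,1/[u]]$ for all the $v_r$. Let $B_J$ be its completion for $v_J=\min(v_1,v_p)$; this is the ring of functions on the annulus $1\le r\le p$. On this annulus $t$ has the same divisor as $\xi\varphi^{-1}(\xi)$. The zero of $\xi$ lies on the circle $r=1$.

\para Put $\ell=\log[u]$. We have $\varphi\ell=p\ell$ and $\sigma\ell=\ell+\log[\kappa_\sigma]$, and we map $\ell$ to $-\log\rho\in B_{\dR}^+$. Let $D$ be the $\breve K_0$-space of vectors in $B[\ell,1/t]\otimes V$ fixed by an open subgroup of $I$. Put $N=-d/d\ell$ on $D$, so that $N\varphi=p\varphi N$. We give $D$ the valuation $v$ defined by a $G$-stable lattice.

The representation $V$ is potentially semistable \cite{Be02}. We can therefore fix $h$ with $D\subset t^{-h}B[\ell]\otimes V$ and $V\subset t^{-h}B[\ell]\otimes D$. Put
$$U=t^{-h}B^{\varphi=p^h}\otimes V,\qquad \cM=(\xi^{-h}B_{\dR}^+/B_{\dR}^+)\otimes V.$$
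The fundamental exact sequence gives an exact sequence of Banach representations
\begin{equation}\label{eq-fund}
0\to V\to U\xrightarrow{\ \iota\ }\cM\to0 .
\end{equation}
Its connecting map on $\g\otimes K(d)\subset\cM$ is the Bloch--Kato exponential. We denote by
$$\delta:\cM^{H_d}\to H^1(H_d,V/T)$$
the connecting map for $H_d$, reduced modulo $T$.

Every element of $U$ is uniquely of the form $\exp(\ell N)z$ with $z\in(t^{-2h}B\otimes D)^{\varphi=1}$. We identify it with $z$, so that $U$ contains $(B\otimes D)^{\varphi=1}$. In this coordinate, the Galois action and the map $\iota$ are given on monomials, for $\eta\in\Zp$ and $a\in D$, by
\begin{equation}\label{eq-mono}
\sigma*([u^\eta]a)=[u^\eta]\,\chi_\eta(\sigma)\,[\kappa_\sigma]^{\eta+N}\sigma(a),
\qquad \iota([u^\eta]a)=[u^\eta]\rho^{-N}a .
\end{equation}
The functions
\begin{equation}\label{eq-theta}
([\kappa_\sigma]^{\eta+N}-1)(\eta+N)^{-1}\qquad\text{and}\qquad
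\Theta(\eta)=(\rho^\eta-\rho^{-N})(\eta+N)^{-1}
\end{equation}
extend continuously to all $\eta\in\Z_p$, as one sees from the exponential series near $\eta=0$. In particular they are bounded, uniformly in $\sigma$.

\para The word \emph{bounded} and the symbol $O(1)$ always refer to bounds independent of $d$, of $o$ and of the element under consideration.

On $\g\otimes K(d)$, the norm of $\cM$ and the norm defined by $M\otimes\mathcal O_{K(d)}$ have bounded ratio. Indeed, the projections onto the summands $\pi^\gamma\g$ are averages over tame inertia, and the multipliers $\pi^{\pm\gamma}=[u^{\pm\gamma}]\rho^{\pm\gamma}$ are bounded for $0\le\gamma<1$.

\subsection{Generic orbits}
Fix a closed subgroup $\Sigma\subset I\cap H$ of order prime to $p$ that has open image in $I/P$ and acts trivially on $T$ and $D$. We call $o$ \emph{generic} if $\chi_\gamma$ is non-trivial on $\Sigma$ for $\gamma\in o$. All but finitely many orbits are generic.

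\begin{lemma}\label{lem-generic}
Let $o\subset\frac1d\Z/\Z$ be generic, and put $\Lambda_o=\exp^{-1}H^1_f(K,T_o)$. Then
$$p^{\tau(o)}=[\Lambda_o:M_o]\qquad\text{and}\qquad\Lambda_o=\{x\in\g_o:\delta(x)=0\}.$$
\end{lemma}
\begin{proof}
Looking at the action of $\Sigma$, we see that $D_{\cris}(V_o)=0$ and $(V_o/T_o)^H=0$. This gives the first formula. It also shows that the restriction map $H^1(K,V_o/T_o)\to H^1(H,V_o/T_o)$ is injective. By Shapiro's lemma the target is a summand of $H^1(H_d,V/T)$, which gives the second formula.
\end{proof}

\section{Counting solutions of Frobenius equations}\label{s-count}
This section is independent of $p$-adic Hodge theory. It is the source of the rationality of the jumps.

\subsection{Elementary maps}
\para Let $(A_i,b_i)$ and $(A'_j,b'_j)$ be two finite families of pairs, each consisting of a finite abelian $p$-group and a rational number. Let $S\subset\R$ be a finite union of cosets of $\Z$.

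We denote by $\bX(S)$ the group of tuples of formal series
$$x_i=\sum_{\eta\in S,\ \eta>b_i}x_{i,\eta}u^\eta,\qquad x_{i,\eta}\in A_i.$$
We denote by $\bY(S)$ the group of tuples of series with coefficients in the $A'_j$ and exponents in $S$ bounded below, where the $j$-th series is taken modulo terms of exponent $>b'_j$.

An \emph{elementary map} $\Phi:\bX\to\bY$ is a finite sum of rules
$$a\,u^\eta\longmapsto f(\eta)(a)\,u^{p^n\eta+m}$$
from an $i$-th to a $j$-th component. Here $n\ge0$, $m\in\Z$, and $f:\Z_p\to\mathrm{Hom}(A_i,A'_j)$ is locally constant. For every orbit $o$ we obtain a homomorphism $\Phi_o:\bX(o+\Z)\to\bY(o+\Z)$ with finite image. Whether the bounds are strict or not affects only finitely many orbits.

\begin{theorem}\label{thm-count}
For every elementary map $\Phi$, the function $o\mapsto\log_p|\im\,\Phi_o|$ is a Stickelberger function.
\end{theorem}

\begin{proof}
\emph{Step 1: constant coefficients.} Let $Q$ be a power of $p$ such that all the functions $f$ are constant modulo $Q$. Each $\eta\in o+\Z$ is uniquely of the form $Q\eta'+l$ with $\eta'\in o+\Z$ and $l\in\{0,\dots,Q-1\}$. We replace $x_i$ by $Q$ series indexed by $\eta'$, with bounds $(b_i-l)/Q$. Thus we may assume that every $f$ is constant.

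The rules now make sense for real exponents. Write $\Phi=\Phi_0+\dots+\Phi_r$ according to the value of $n$, with $r\ge1$. Fix a rational number $b$, larger than all $b_i$, such that terms of exponent $>b$ are killed by every $\Phi_n$. Call these terms \emph{negligible}. Let $\overline\bX(\gamma)$ be the finite quotient of $\bX(\gamma+\Z)$ by the negligible terms.

\smallskip
\emph{Step 2: paths.} For $\gamma\in\R$, a \emph{path of slope $\gamma$} is a sequence $(x_j)_{j\geq 0}$ with $x_j\in\bX(p^j\gamma+\Z)$ and
\begin{equation}\label{eq-path}
\sum_{n=0}^r\Phi_n(x_{j-n})=0\quad\text{in }\bY(p^j\gamma+\Z)\qquad(j\ge r).
\end{equation}
It is \emph{finite} if $x_j$ is negligible for large $j$. Let $W(\gamma)$ be the group of initial states $(x_0,\dots,x_{r-1})$ of paths of slope $\gamma$. Multiplying $x_j$ by $u^{-p^j\gamma}$ turns $W(\gamma)$ into a group $W^\natural(\gamma)$ of tuples of Laurent series with integer exponents.

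If $(x_j)$ is a path of slope $\gamma$ and $\varepsilon>0$, then $(u^{p^j\varepsilon}x_j)$ is a path of slope $\gamma+\varepsilon$. Indeed, the left side of \eqref{eq-path} is multiplied by $u^{p^j\varepsilon}$. The new path is finite, because $p^j\varepsilon\to\infty$.

In particular $W^\natural(\gamma)$ increases with $\gamma$. On a bounded interval it lies between two fixed groups, one of finite index in the other. So the set $E$ of points where $W^\natural$ is not locally constant is discrete. It is stable under translation by $\Z$. For $\gamma\notin E$, every element of $W(\gamma)$ is the initial state of a finite path.

\smallskip
\emph{Step 3: $E$ consists of rational numbers.} A tuple $(x_0,\dots,x_{r-1})$ lies in $W(\gamma)$ if and only if there is an $x_r$ such that \eqref{eq-path} holds for $j=r$ and $(x_1,\dots,x_r)\in W(p\gamma)$. Near an irrational $\gamma$, the rational bounds $b_i$ and $b'_j$ impose constant conditions on the integer exponents. Hence, if $\gamma$ is irrational and $p\gamma\notin E$, then $\gamma\notin E$.

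The irrational points of $E/\Z$ thus form a finite set stable under multiplication by $p$. Such a set is empty.

Let $F(\gamma)\subset\overline\bX(p^r\gamma)$ be the group of those $x_r$ that occur in a path with $x_0=\dots=x_{r-1}=0$. It is determined in the same way by $W(p\gamma)$ and the bounds. So
$$\nu(\gamma)=\log_p[\overline\bX(p^r\gamma):F(\gamma)]$$
is a function on $\R/\Z$ that is locally constant outside finitely many rational points.

\smallskip
\emph{Step 4: periodic paths.} Let $o$ be an orbit of cardinality $m$ that contains a point $\gamma\notin E$. We work modulo negligible terms. The kernel of $\Phi_o$ is the group of paths of slope $\gamma$ and period $m$.

Let $\mathscr P$ be the group of initial segments $(x_0,\dots,x_{m+r-1})$ of paths of slope $\gamma$. Choosing the entries one at a time gives
$$|\mathscr P|=|W(\gamma)|\cdot\prod_{j=0}^{m-1}|F(p^j\gamma)|.$$
Since $p^m\gamma\equiv\gamma$ modulo $\Z$, we have a homomorphism
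$$\partial:\mathscr P\to W(\gamma),\qquad (x_j)\mapsto(x_0,\dots,x_{r-1})-(x_m,\dots,x_{m+r-1}).$$
Its kernel is the group of periodic paths.

The map $\partial$ is surjective. Given $w\in W(\gamma)$, take a finite path with initial state $w$, and add up its segments starting at $0,m,2m,\dots$. The image of this sum telescopes to $w$.

Therefore $|\ker\partial|=\prod_j|F(p^j\gamma)|$, and $\log_p|\im\,\Phi_o|=\sum_{\gamma\in o}\nu(\gamma)$.
\end{proof}

\begin{cor}\label{cor-count}
Let $\Phi:\bX\to\bY'$, $\Psi:\bX\to\bY$ and $\Xi:\bX'\to\bY$ be elementary maps. Then the length of the image of $\Psi_o(\ker\Phi_o)$ in $\mathrm{coker}\,\Xi_o$ is a Stickelberger function.
\end{cor}
\begin{proof}
The order of this image is the order of the image of $(x,x')\mapsto(\Phi_o x,\Psi_o x+\Xi_o x')$, divided by $|\im\,\Phi_o|\cdot|\im\,\Xi_o|$.
\end{proof}

\section{The exponential map in characteristic $p$}\label{s-exp}
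We now express $\delta$, on bounded sets, through elementary maps. The formula is an integral relative of the explicit formulas for the exponential in terms of $(\varphi,\Gamma)$-modules \cite{Be03}.

\subsection{An Artin--Schreier--Witt description}
Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{C^\flat}$, and put $\mathfrak a=\bigcup_{\varepsilon>0}[u^\varepsilon]\mathbf A[1/p]$. Set
$$\cQ=\frac{W(C^\flat)[1/p]}{W(C^\flat)+\mathfrak a}\otimes T=\varinjlim_n\ \frac{W_n(C^\flat)}{W_n(\mathfrak m)}\otimes p^{-n}T/T.$$
The map $\varphi-1$ is bijective on $W_n(\mathfrak m)$, so we have an exact sequence
\begin{equation}\label{eq-AS}
0\to V/T\to\cQ\xrightarrow{\varphi-1}\cQ\to0 .
\end{equation}

\begin{prop}\label{prop-g}
There is a $G$-equivariant $\mathbf A$-linear map $g:\cM\to\cQ$ with open kernel such that $\delta$ is the composition of $g$ with the connecting map of \eqref{eq-AS}.
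\end{prop}
\begin{proof}
The sequence $(\xi,[u^\varepsilon])$ is regular in the domain $\mathbf A$, and $[u]$ is a unit in $B^+_{\dR}$. Hence $\xi^{-h}\mathfrak a/\mathfrak a=\xi^{-h}B^+_{\dR}/B^+_{\dR}$. Since $\xi$ is a unit in $W(C^\flat)$, the inclusion $\xi^{-h}\mathfrak a\subset W(C^\flat)[1/p]$ induces a map $g$. It kills the image of $\xi^{-h}[u]\mathbf A\otimes T$, which is open in $\cM$.

Let $x\in\xi^{-h}\mathfrak a$, and let $w\in W(C^\flat)[1/p]$ satisfy $(\varphi-1)w=x$. The series $x$ converges for $v_r$ when $r<1$. Write $v_{\le n}$ for the least valuation of the Teichm\"uller coefficients of index at most $n$. From $v_{\le n}(\varphi w)=p\,v_{\le n}(w)$ we obtain
$$v_{\le n}(w)\ge\min(0,v_{\le n}(x)/p).$$
So $w$ converges for $r<p$.

The series $\sum_{n\ge0}\varphi^n(x)$ converges to a meromorphic function for all $r>0$. Its poles have order at most $h$ and lie at the zeros of the $\varphi^n(\xi)$, $n\geq 0$. The function
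$$z=w+\sum_{n\ge0}\varphi^n(x)$$
is $\varphi$-invariant. It therefore lies in $t^{-h}B^{\varphi=p^h}$, and its polar part at $\xi$ is that of $x$.

The rule $w\mapsto z$ is linear and equivariant. It is the identity on $\Q_p$, and it vanishes for $w\in\mathfrak a$. So it identifies the extension \eqref{eq-fund} with the pull-back of
$$\varphi-1:(W(C^\flat)[1/p]/\mathfrak a)\otimes V\to(W(C^\flat)[1/p]/\mathfrak a)\otimes V$$
to $\cM$. Reducing modulo $W(C^\flat)\otimes T$ proves the statement.
\end{proof}

\subsection{Descent to Laurent series}
\para\label{p-Xi} Let $\bD_\lambda$ be Fontaine's \'etale $\varphi$-module of the $H$-module $p^{-\lambda}T/T$, over $W_\lambda(k)((u))$ with $\varphi(u)=u^p$ \cite{Fo}. Put $\bD_{\lambda,o}=\bigoplus_{\gamma\in o}u^\gamma\bD_\lambda$. For generic $o$ we have $(V_o/T_o)^H=0$, so that
$$\bD_{\lambda,o}/(\varphi-1)=H^1(H,p^{-\lambda}T_o/T_o)\subset H^1(H_d,V/T).$$

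Choose a basis of $\bD_\lambda$, and let $\ord$ denote the $u$-adic order. Since $\bD_\lambda$ is \'etale, $\ord(\varphi w)-p\,\ord(w)$ is bounded. For large $b$ it follows that $\varphi-1$ is bijective on $\{\ord>b\}$, and that $\ord((\varphi-1)w)>-b$ implies $\ord(w)>-b$. Thus an element of order $>-b$ has trivial class in $H^1(H_d,V/T)$ if and only if it vanishes in the cokernel of the elementary map
$$\Xi=\varphi-1:\{\ord>-b\}\to\bD_{\lambda,o}/\{\ord>b\}.$$

\begin{prop}\label{prop-elem}
Let $Z$ be a finite free $\Z_p$-module, let $\beta:\Z_p\to\mathrm{Hom}(Z,\cM^H)$ be continuous, and let $n\ge0$. For all large $\lambda$, and then all large $m$, there is a locally constant map $f:\Z_p\to\mathrm{Hom}(Z,\bD_\lambda)$ such that
$$\delta\big([u^{\gamma/p^n}]\,\beta(\gamma)(z)\big)\quad\text{is the class of}\quad u^{p^{m-n}\gamma}f(\gamma)(z)$$
for all $d\in\N'$, all positive $\gamma\in\frac1d\Z$ and all $z\in Z$.
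\end{prop}
\begin{proof}
The map $g\circ\beta$ is locally constant. Its values lie in $\mathrm{Hom}(Z,\cQ[p^\lambda]^H)$ for large $\lambda$. By almost purity \cite{Ta,FF}, the group $H^1(H,W_\lambda(\mathfrak m)\otimes T)$ vanishes. So we can lift these values, on a basis of $Z$, to $(W_\lambda(C^\flat)\otimes p^{-\lambda}T/T)^H$.

The union of the $\varphi^{-m}(\bD_\lambda)$ is dense in this group, and $W_\lambda(\mathfrak m)$ is open. Hence we may take the lifts in $\varphi^{-m}(\bD_\lambda)$. Let $f$ be their image under $\varphi^m$. The claim follows from the $\mathbf A$-linearity of $g$, because $\varphi$ acts trivially on the cokernel of $\varphi-1$.
\end{proof}

\section{Curves and the Bloch--Kato lattice}\label{s-curves}
In this section we find explicit series that account for all unbounded denominators in the lattices $\Lambda_o$.

\subsection{Curves}
\para For $\alpha\in\Zp/\Z$, put
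$$D_\alpha=\{a\in D:\sigma(a)=\chi_\alpha(\sigma)^{-1}a\text{ for all }\sigma\in G\}.$$
These spaces are finite-dimensional over $\Q_p$ and stable under $N$, and $\varphi(D_\alpha)=D_{p\alpha}$. We have $\pi^\alpha D_\alpha\subset D_{\dR}(V)$. Only finitely many $D_\alpha$ are non-zero. We consider only those $\alpha$, and we represent them in $(-1,0]$.

Decompose $\bigoplus D_\alpha=D^-\oplus D^1\oplus D^2$ according to whether the slopes of $\varphi$ lie in $[0,\infty)$, $[-1,0)$ or $(-\infty,-1)$. Here the slope of $p$ is $1$. The space $D^+=D^1\oplus D^2$ is stable under $N$.

Choose a lattice $\fD=\fD^1\oplus\fD^2$ in $D^+$, graded by $\alpha$, such that $\fD^1$ is stable under $\varphi^{-1}$ and $p\varphi$, and $\fD^2$ is stable under $(p\varphi)^{-1}$.

\para Let $o$ be generic. An \emph{index} is a pair $(\eta,\alpha)$ with $\eta-\alpha\in o+\Z$; genericity forces $\eta\ne0$. The indices are partitioned into \emph{chains}
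$$(\eta_n,\alpha_n)=(p^n\eta_0,p^n\alpha_0),\qquad n\ge0,\quad \eta_0\in\Zp^\times.$$

\begin{definition}
A \emph{curve} is a family $a=(a_{\eta,\alpha})$, over the indices with $\eta>0$, such that $a_{\eta,\alpha}\in D^+_\alpha$ and $a_{p\eta,p\alpha}=\varphi(a_{\eta,\alpha})$. Its \emph{derivative} is the family $y_{\eta,\alpha}=(\eta+N)a_{\eta,\alpha}$.

For $c\geq0$, we denote by $\cC_o(c)$ the group of curves such that $y_{\eta,\alpha}\in p^{-c}\fD$ whenever $\eta<1$ or $\eta\in\Zp^\times$.
\end{definition}

The derivative satisfies $y_{p\eta,p\alpha}=p\varphi(y_{\eta,\alpha})$. For $a\in\cC_o(c)$, the valuations of the coefficients decrease at most logarithmically as $\eta\to\infty$. Hence the series
$$\ev(a)=\sum\pi^\eta a_{\eta,\alpha}$$
converges in $\g_o$.

\begin{theorem}\label{thm-curves}
There is an integer $c\geq 0$ such that $\Lambda_o\subset\ev(\cC_o(c))+p^{-c}M_o$ for every generic orbit $o$.
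\end{theorem}

\subsection{Almost invariant periods}
Let $I'$ be an open subgroup of $I$ that acts trivially on $D$ and on $\mu_{2p}$. Let $K'$ be its complete fixed field, and put $P'=P\cap I'$. Choose $\sigma_0\in P'$ that lifts a generator of $\mathrm{Gal}(K'(\mu_{p^\infty})/K')$. Let $H'\subset P'$ be the kernel of the cyclotomic character $\chi$.

\begin{lemma}\label{lem-tate}
Let $i\ne0$. If $w\in C(i)$ and $\sigma w-w=O(1)$ for all $\sigma\in P'$, then $w=O(1)$.
\end{lemma}
\begin{proof}
Let $E$ be the tame closure of $K'$. By Ax's theorem \cite{Ax}, after a bounded change we may assume that $w$ lies in $E_n=E(\mu_{p^n})$ for some $n$. If $w$ is large, then, for the untwisted action,
$$\log(\sigma_0w/w)=-i\log\chi(\sigma_0)+O(1/w).$$
Tate's normalized traces $K'(\mu_{p^n})\to K'$ are uniformly bounded \cite{Ta}. So are their $E$-linear extensions $E_n\to E$, because the decomposition by tame characters is orthogonal. They kill the left side and fix the non-zero constant $i\log\chi(\sigma_0)$. Hence $w$ is bounded.
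\end{proof}

In the next proposition and in \S\ref{ss-proof}, sizes in $t^{-2h}B_J\otimes D$ are measured by $v_J$.

\begin{prop}\label{prop-TS}
Let $z\in t^{-2h}B_J\otimes D$ satisfy $\sigma*z-z=O(1)$ for all $\sigma\in P'$. Then
$$z=\sum_{\eta\in\Zp}[u^\eta]a_\eta+O(1),$$
where the sum is finite, $a_\eta\in D$, and $[u^\eta](\eta+N)a_\eta=O(1)$ for every $\eta$.
\end{prop}
\begin{proof}
\emph{Step 1: removing the poles.} As a representation of $P'$, the quotient $(t^{-2h}B_J/B_J)\otimes D$ is a successive extension of spaces $C(-i)$ with $1\le i\le2h$. By Lemma \ref{lem-tate}, the image of $z$ in this quotient is bounded. So we may assume that $z\in B_J\otimes D$.

\smallskip
\emph{Step 2: Tate--Sen theory.} We use the Tate--Sen conditions for $B_J$ over the fixed field $K'$ \cite{CC,BC,Be08}. They give the following two facts.
\begin{enumerate}
\item An element of $B_J$ that is invariant under $H'$ up to $O(1)$ lies in $B_J^{H'}+O(1)$.
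\item The invariants of $B_J$ over $K'(\mu_{p^\infty})$ form a topological direct sum $R\oplus X$ of $\sigma_0$-stable $R$-modules, and $\sigma_0-1$ has a bounded inverse on $X$. Here $R$ is a ring of convergent Laurent series over $\breve K_0$ in an element $\varpi$ that lifts a $p$-power root of a uniformizer of the field of norms. Moreover $\varpi$ is a Teichm\"uller element times a $1$-unit.
\end{enumerate}
We may write $\varpi=[u^w]\varpi_1$ with $w\in\Q_{>0}$ and $v_J(\varpi_1-1)>0$. This defines $\varpi^\eta$ for $\eta\in\Zp$. These monomials are orthogonal for $v_1$ and for $v_p$.

In the coordinate $z_1=\varpi_1^{-N/w}z$, an element $\sigma\in P'$ acts as $(\sigma\varpi/\varpi)^{N/w}\sigma$. By (1), we may assume that $z_1\in B_J^{H'}\otimes D$. The decomposition by tame characters gives an orthogonal sum
$$B_J^{H'}=\widehat{\bigoplus}_{\beta\in\Zp/\Z}\ \varpi^\beta(R\oplus X).$$

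Fix a large $m$ and take the representatives $\beta$ in $p^m\Zp\cap[0,p^m)$. On the summand $\varpi^\beta X\otimes D$, the element $\sigma_0$ acts through the operator $(\sigma_0\varpi/\varpi)^{\beta+N/w}\sigma_0$ on $X\otimes D$. For $\beta=0$, this operator minus $1$ has a bounded inverse, by (2) and the nilpotence of $N$. For the other $\beta$ it is a uniformly small perturbation. Hence the $X$-components of $z_1$ are bounded. We may therefore assume that $z_1$ is a finite sum $\sum_{\eta\in\Zp}\varpi^\eta a_\eta$.

\smallskip
\emph{Step 3: the derivative.} Let $\sigma$ be a fixed high $p$-power of $\sigma_0$. Then $\epsilon=\log(\sigma\varpi/\varpi)$ is non-zero and small, and the difference between $z_1$ and its translate by $\sigma$ is
$$\epsilon\sum_\eta\varpi^\eta(1+\epsilon_\eta)(\eta+N/w)a_\eta,$$
with operators $\epsilon_\eta$ of positive valuation. By multiplicativity and orthogonality, for $v_1$ and for $v_p$, each $\varpi^\eta(\eta+N/w)a_\eta$ is bounded.

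Enlarge $m$ so that $wp^m\in\Zp$. The terms with $\eta\notin p^m\Zp$ are bounded, since $\eta+N/w$ has a bounded inverse for such $\eta$. The other terms contribute to $z$ the elements
$$[u^{w\eta}]\varpi_1^{\eta+N/w}a_\eta=[u^{w\eta}]a_\eta+O(1).$$
Renaming $w\eta$ as $\eta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-curves}}\label{ss-proof}
Let $o\subset\frac1d\Z/\Z$ be generic and let $x\in\Lambda_o$. There is a $z\in U$ with $\iota(z)=x$ and $\sigma*z-z\in T$ for all $\sigma\in G_{K(d)}$. Expand $z$ as in Proposition \ref{prop-TS}.

\smallskip
\emph{Step 1: descent of the coefficients.} By \eqref{eq-mono}, \eqref{eq-theta} and orthogonality,
$$[u^\eta]\big(\chi_\eta(\sigma)\sigma(a_\eta)-a_\eta\big)=O(1)\qquad(\sigma\in G_{K(d)}).$$
For the twisted action $\chi_\eta(\sigma)\sigma$ on $D$, inertia acts through a finite group whose $p$-part has bounded order. We average over this group and then apply Lang's theorem to Frobenius. This makes $a_\eta$ invariant, at the cost of a bounded change in $[u^\eta]a_\eta$. Invariance means that $a_\eta=\sum_\alpha a_{\eta,\alpha}$ with $a_{\eta,\alpha}\in D_\alpha$ and $\eta-\alpha\in\frac1d\Z$.

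Since $\Theta$ is bounded, we obtain $x=\sum\pi^\eta a_{\eta,\alpha}+O(1)$. We project onto $\g_o$ and keep only the indices that belong to $o$.

\smallskip
\emph{Step 2: the Frobenius relation.} Fix a chain. Write $a_n$ for the coefficient at $(\eta_n,\alpha_n)$, and put $e_0=a_0$ and $e_n=a_n-\varphi a_{n-1}$. The identity $\varphi z=z$, read on the circle $r=1$, shows that $v(e_n)+\eta_n$ is bounded below. As $a_n=0$ for large $n$, we have
\begin{equation}\label{eq-two}
a_n=\sum_{i\le n}\varphi^{n-i}e_i=-\sum_{i>n}\varphi^{n-i}e_i .
\end{equation}

Call a sequence $(b_n)$ \emph{harmless} if $v(b_n)+\eta_n$ is bounded below. Harmless sequences contribute $O(1)$ to $x$. Let $C_0$ bound the loss of valuation under $\varphi^{\pm1}$. We shall use that $(p^j-1)\eta-C_0j$ is bounded below for $\eta\ge1$ and $j\ge0$.

\smallskip
\emph{Case 1: $\eta_0<0$.} For $|\eta_n|\ge1$ we use the second sum in \eqref{eq-two}. For $|\eta_n|<1$ we use the first sum on $D^-$, where $\varphi$ is power-bounded, and the second on $D^+$, where $\varphi^{-1}$ is power-bounded. This shows that $(a_n)$ is harmless.

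\smallskip
\emph{Case 2: $\eta_0\ge1$.} The first sum shows that $(a_n)$ is harmless.

\smallskip
\emph{Case 3: $0<\eta_0<1$.} The first sum shows that the $D^-$-component of $(a_n)$ is harmless. Let $m$ be the least integer with $\eta_m\ge1$, and put $a'_n=\varphi^{n-m}(a_m^+)$. Then
$$a_n^+-a'_n=-\sum_{n<i\le m}\varphi^{n-i}e_i^+\quad(n\le m),\qquad
a_n^+-a'_n=\sum_{m<i\le n}\varphi^{n-i}e_i^+\quad(n>m).$$
So $(a_n-a'_n)$ is harmless. For $n<m$ the element $(\eta_n+N)a_n$ is bounded, and hence so is $(\eta_n+N)a'_n$.

\smallskip
Put $a'=0$ on the chains of Cases 1 and 2. We obtain a curve $a'\in\cC_o(c)$ with $x-\ev(a')\in p^{-c}M_o$, for a constant $c$ independent of $o$ and $x$. \qed

\section{Rationality of the jumps and of the zeta function}\label{s-main}
Fix $c$ as in Theorem \ref{thm-curves}. For generic $o$, write $\cC_o=\cC_o(c)$ and
$$L_o=\ev(\cC_o)+p^{-c}M_o\supset\Lambda_o.$$
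We compute the indices of $\Lambda_o$ and of $p^{-c}M_o$ in $L_o$.

\subsection{Periods and truncations of curves}
\para For $a\in\cC_o$, we extend each chain to negative $n$ and put
$$Z(a)=\sum_{\eta\in\Zp^\times,\ \alpha}\ \sum_{n\in\Z}[u^{p^n\eta}]\,\varphi^n(a_{\eta,\alpha}).$$
This converges in $B\otimes D$, because $\varphi^{-1}$ is topologically nilpotent on $D^+$. It is invariant under $\varphi$ and under $H_d$. Hence $\delta(\iota Z(a))=0$.

The difference $\Delta(a)=\ev(a)-\iota Z(a)$ is expressed through the derivative $y$ of $a$:
\begin{equation}\label{eq-Delta}
\Delta(a)=\sum_{\eta,\alpha}[u^\eta]\Theta(\eta)y_{\eta,\alpha}
-\sum_{\eta\in\Zp^\times,\ \alpha}\ \sum_{n\ge1}[u^{\eta/p^n}]\rho^{-N}\varphi^{-n}(\eta+N)^{-1}y_{\eta,\alpha}.
\end{equation}
In particular $\Delta(a)$ is bounded, and $\delta(\ev(a))=\delta(\Delta(a))$.

\para For $i\in\Z$, let $\cC_o^i$ be the group of curves $a\in\cC_o$ such that $a_{\eta,\alpha}\in p^i\fD$ for $\eta<1$.

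Let $\mathscr Z_o$ be one of the following: the group of derivatives of the curves in $\cC_o$, with $\psi=p\varphi$, or a group $\cC_o^i$, with $\psi=\varphi$. In both cases $\mathscr Z_o$ is defined by the relations $z_{p\eta,p\alpha}=\psi z_{\eta,\alpha}$, together with lattice conditions for $\eta<1$ and for $\eta\in\Zp^\times$. For $b\geq 2$, the coefficients with $\eta\le b$ lie in $p^{-c_b}\fD$, where $c_b=O(\log b)$.

\begin{lemma}\label{lem-trunc}
Let $b\ge2$ and $s\ge0$ be integers. For all large $s'$ there is an elementary map $\Phi$, on families $(z_{\eta,\alpha})_{\eta>0}$ with coefficients in $p^{-c_b}\fD_\alpha/p^{s'}\fD_\alpha$, such that $\ker\Phi_o$ and $\mathscr Z_o$ have the same truncations $(z_{\eta,\alpha}\bmod p^s\fD)_{\eta\le b}$.
\end{lemma}
\begin{proof}
We place $z_{\eta,\alpha}$ at the exponent $\eta-\alpha\in o+\Z$, in a series labelled by $\alpha$. Choose $j\geq0$ with $p^j\psi\fD\subset\fD$. Let $\Phi$ record the differences $z_{p\eta,p\alpha}-\psi z_{\eta,\alpha}$ modulo $p^{s'-j}\fD$ for $p\eta\le b$, and the lattice conditions for $\eta\le b$. This map is elementary, since divisibility of $\eta$ by $p$ and the reductions of $\eta+N$ are locally constant on $\Z_p$. Truncations of elements of $\mathscr Z_o$ lie in its kernel.

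Conversely, take an element of $\ker\Phi_o$. The lattice $\fD$ is the sum of a part stable under $\psi$ and a part stable under $\psi^{-1}$. On each chain, we propagate the first part forward from $\eta_0$, and the second part in both directions from the last $\eta_n\le b$. We put zero on the chains with $\eta_0>b$. The resulting family satisfies the relations exactly. For $\eta\le b$ it is congruent to the given one modulo $p^{s'-j}\fD$. If $s'$ is large, it therefore satisfies the lattice conditions and has the same truncation.
\end{proof}

\subsection{The two indices}

\begin{prop}\label{prop-one}
The function $\log_p[L_o:\Lambda_o]$ is a Stickelberger function.
\end{prop}
\begin{proof}
By Lemma \ref{lem-generic}, this index is the order of $\delta(L_o)$. Write the elements of $p^{-c}M_o$, non-uniquely, as
$$x=\sum_{\gamma\in o+\Z,\ \gamma>0}[u^\gamma]\rho^\gamma x_\gamma,\qquad x_\gamma\in p^{-c}M.$$
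Then $\delta(L_o)$ consists of the classes $\delta(\Delta(a)+x)$.

Put $\gamma=\eta-\alpha>0$ in \eqref{eq-Delta}. The elements of $[u^\alpha]D_\alpha$ are $H$-invariant. So every term of $\Delta(a)+x$ has the form $[u^{\gamma/p^n}]\beta(\gamma)(z)$ of Proposition \ref{prop-elem}, where $z$ is $y_{\eta,\alpha}$ or $x_\gamma$.

The kernel of $g$ is an open $\mathbf A$-submodule of $\cM$. We make the following choices in order.
\begin{enumerate}
\item Choose $n_1$ so that the terms of \eqref{eq-Delta} with $n>n_1$ lie in $\ker g$, and discard these terms.
\item Choose $b$ so that the remaining terms with $\eta>b$ lie in $\ker g$, both for actual derivatives and for arbitrary coefficients in $p^{-c_b}\fD$. This is possible because $c_b=O(\log b)$.
\item Choose $s$ so that coefficients in $p^s\fD$ give terms in $\ker g$.
\end{enumerate}

Let $\Phi$ be the map of Lemma \ref{lem-trunc} for the derivatives, with no condition on the $x_\gamma$. Proposition \ref{prop-elem} gives an elementary map $\Psi$ in the $y_{\eta,\alpha}$ and the $x_\gamma$, taken modulo a high power of $p$, that represents $\delta(\Delta(a)+x)$. Its values have $u$-adic order bounded below. By \eqref{p-Xi}, the group $\delta(L_o)$ is the image of $\Psi_o(\ker\Phi_o)$ in the cokernel of an elementary map. Now apply Corollary \ref{cor-count}.
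\end{proof}

\begin{prop}\label{prop-two}
The function $\log_p[L_o:p^{-c}M_o]$ is a Stickelberger function.
\end{prop}
\begin{proof}
This index is the order of the image of $\overline{\ev}:\cC_o\to\g_o/p^{-c}M_o$.

\smallskip
\emph{Step 1: the kernel is bounded.} Suppose that $\overline{\ev}(a)=0$. Then $\iota Z(a)=\ev(a)-\Delta(a)$ is bounded. By \eqref{eq-fund}, we have $Z(a)=w+O(1)$ with $w\in V$. Averaging over $\Sigma$ kills $Z(a)$ and fixes $w$, so $Z(a)$ is bounded. By orthogonality there is an $i$, independent of $o$, such that $\ker\overline{\ev}\subset\cC_o^i$.

Choose $j\ge\max(i,0)$ with $p^jN\fD\subset\fD$. Then
\begin{equation}\label{eq-three}
|\overline{\ev}(\cC_o)|=\frac{[\cC_o:\cC_o^j]\cdot|\overline{\ev}(\cC_o^i)|}{[\cC_o^i:\cC_o^j]}.
\end{equation}

\smallskip
\emph{Step 2: the bounded factors.} The index $[\cC_o^i:\cC_o^j]$ is the order of the image of $\cC_o^i$ under the elementary map $a\mapsto(a_{\eta,\alpha}\bmod p^j\fD)_{\eta<1}$. Its logarithm is a Stickelberger function, by Lemma \ref{lem-trunc} and Corollary \ref{cor-count}.

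On $\cC_o^i$, the map $\overline{\ev}$ factors through a truncation as in Lemma \ref{lem-trunc}. We take $b$ so large that arbitrary coefficients in $p^{-c_b}\fD$ contribute nothing for $\eta>b$. All values then lie in $p^{-c'}M_o/p^{-c}M_o$ for a fixed $c'$.

Choose a basis of $M$, and send $u^\gamma$ to $\pi^\gamma$. This presents $p^{-c'}M_o/p^{-c}M_o$ as the quotient of a group of tuples of truncated series over $W_{c'-c}(k)$, with positive exponents in $o+\Z$, by the multiples of the Eisenstein polynomial of $\pi$. Multiplication by this polynomial is an elementary map. The rule $a_{\eta,\alpha}\mapsto\pi^{\eta-\alpha}(\pi^\alpha a_{\eta,\alpha})$ lifts to an elementary map as well. By Corollary \ref{cor-count}, $\log_p|\overline{\ev}(\cC_o^i)|$ is a Stickelberger function.

\smallskip
\emph{Step 3: the unbounded factor.} The index $[\cC_o:\cC_o^j]$ is a product over the chains with $\eta_0<1$. On such a chain, let $m$ satisfy $\eta_m<1\le\eta_{m+1}$. A curve on this chain is determined by $a_m\in D^+_{\alpha_m}$. It lies in $\cC_o^j$ if and only if $a_m\in p^j\fD$. It lies in $\cC_o$ if and only if
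$$(\eta_m+N)a_m\in p^{-c}\big((p\varphi)^m\fD^1_{\alpha_0}\oplus\fD^2_{\alpha_m}\big).$$

Put $r_\alpha=\dim_{\Q_p}D^+_\alpha$, which is constant along the chain, and put $l_\alpha=\log_p[\fD^1_{p\alpha}:p\varphi\fD^1_\alpha]$. The operator $N$ is nilpotent, and $\eta_m$ is $p^m$ times a unit. So the chain contributes
$$(c+j)\,r_{\alpha_m}+\sum_{n<m}(r_{\alpha_n}-l_{\alpha_n})$$
to $\log_p[\cC_o:\cC_o^j]$. Summing over the chains gives
$$\log_p[\cC_o:\cC_o^j]=\sum_{\gamma\in o}\sum_\alpha w_\alpha(\{\gamma+\alpha\}).$$
Here $\{\cdot\}$ is the fractional part, and $w_\alpha$ equals $r_\alpha-l_\alpha$ on $(0,1/p)$ and $(c+j)r_\alpha$ on $[1/p,1)$. This is a Stickelberger function, and \eqref{eq-three} finishes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-jumps}]
For generic $o$, Lemma \ref{lem-generic} gives
$$\tau(o)=c\,|o|\dim_{\Q_p}\g+\log_p[L_o:p^{-c}M_o]-\log_p[L_o:\Lambda_o].$$
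Apply Propositions \ref{prop-one} and \ref{prop-two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zeta}]
Let $e$ be a multiple of $p$ that kills the discontinuities of $\nu$ and the exceptional orbits of Theorem \ref{thm-jumps}. By \eqref{eq-sum}, the difference
$$\tau(d)-\sum_{a=0}^{d-1}\nu(a/d)$$
depends only on $d$ modulo $e$.

When $d$ is replaced by $d+e$, each open interval $(i/e,(i+1)/e)$ contains exactly one more of the points $a/d$, and the same endpoints occur. So the sum increases by $e\int_0^1\nu$. This proves the recursion, and it yields
$$Z_T(X)=\frac{\sum_{d\in\N',\ d<e}p^{\tau(d)}X^d}{1-p^{e\,c(T,M)}X^e}.$$
The numerator is positive for $X>0$, which gives the statement about the pole.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cong}]
All the groups involved decompose according to orbits. Let $T\to F$ be a surjection with kernel $T'$. For almost all $o$ we have $H^0(K,F_o)=0$, so that $H^1_f(K,T'_o)$ is the kernel of $H^1_f(K,T_o)\to H^1(K,F_o)$. For almost all $o$, the image of this map therefore has order $\Tam(T_o,M_o)/\Tam(T'_o,M_o)$. By Theorem \ref{thm-jumps}, its length is a Stickelberger function.

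Apply this to $T_1$, $T_2$ and $T_1\oplus T_2$, and sum over the orbits as in the previous proof.
\end{proof}

\section{Some open problems}\label{s-open}

\subsection{Computing the jumps}
The function $\nu$ is not unique. One can add $\mu(p\gamma)-\mu(\gamma)$ to it, for any integer-valued step function $\mu$ with rational jumps. Edixhoven's filtration suggests a preferred choice for abelian varieties. Is there a preferred choice for every $T$? Can the denominator of $c(T,M)$ be bounded in terms of $p$, the rank of $T$ and its Hodge--Tate weights?

\subsection{Monodromy}
For a tamely ramified abelian variety, the pole of the motivic zeta function gives an eigenvalue of monodromy \cite{HN11}. We do not know what should replace this statement for $c(T,M)$. The question contains the problem raised in \cite{HN} for wildly ramified Jacobians.

\subsection{A motivic refinement}
If the residue field is algebraically closed, one expects $H^1_f(K(d),T)$ to be the group of points of a pro-algebraic group. It would be interesting to define a motivic zeta function from these groups and to prove its rationality. The obstacle in our method is Step 2 of the proof of Theorem \ref{thm-count}, which uses the finiteness of the coefficient groups.

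\end{document}
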